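\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\KM}{\textsc{$k$-Median}\xspace}

\title{A Short Proof of the Separation of \KM from the Supplier Version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \KM we choose $k$ points of a finite metric space so as to minimize the total distance from all points to the chosen ones. Anand and Lee showed that the problem has a $1.546$-approximation in time $f(k)\,n^{O(1)}$. This beats the factor $1+2/e$, which is optimal under Gap-ETH when the centers must come from a prescribed set. Their analysis locates a worst-case client through a sequence of factor-revealing programs.

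We give a short proof of their theorem, with the same constant and the same rounding. A single integral over a distance threshold bounds the expected cost of a client, and an elementary inequality in one variable bounds the integrand.
\end{abstract}

\section{Introduction}

An instance of \KM consists of an $n$-point (semi-)metric space $(V,\dist)$ and an integer $k\le n$. A solution is a set $C\subseteq V$ of $k$ centers, and its cost is $\cost(C)=\sum_{v\in V}\dist(v,C)$. In the \emph{supplier version}, the clients and the allowed centers are two separate parts of the input.

Work on polynomial-time algorithms mostly treats the supplier version. There the ratio has recently dropped to $2+\eps$~\cite{CGLSS} and then below $2$~\cite{Buhai,Byrka}. A preprint~\cite{OAI} announces $1+2/e+\eps$, which would match the known hardness~\cite{GK,JMS}. For algorithms running in time $f(k)\,n^{O(1)}$, Cohen-Addad, Gupta, Kumar, Lee and Li~\cite{CGKLL} showed that the threshold of the supplier version is $1+2/e\approx1.736$, assuming Gap-ETH. Dai, Li and Peng~\cite{DLP} extended their algorithmic result to other norms by LP rounding.

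Anand and Lee~\cite{AL} proved that one can do strictly better when every point is an allowed center. To state their theorem, write $q=1-p$ for $p\in[0,1]$, and let
\[
g(p,d)=1+\Big(1-\frac qd\Big)^d+\Big(q-\frac qd\Big)^d,
\qquad
\alpha(p)=\sup_{d\in\mathbb Z_{\ge1}}g(p,d).
\]
Since $q-q/d=1-(pd+1-p)/d$, this is the expression in \cite[Theorem~1.1]{AL}.

\begin{restatable}[Anand and Lee]{theorem}{algomain}\label{thm:main}
For every $\eps>0$, a randomized algorithm running in time $f(k,\eps)\,n^{O(1)}$ finds, with probability at least $1-1/n$, an $(\alpha^*+\eps)$-approximate solution to \KM, where
\[
\alpha^*=\min_{p\in[0,1]}\alpha(p)=\frac{121-32\sqrt2}{49}=1.5458\ldots.
\]
The min-max value is attained at $p^*=(10-6\sqrt2)/7$ and $d^*=3$.
\end{restatable}

Our contribution is a simpler proof of this theorem; we know of no earlier proof other than the original. Apart from polynomial-time linear programming, the only result we import is the coreset construction, which \cite{AL} also imports. That paper has a second, independent theorem on hardness under the Unique Games Conjecture, which we do not revisit.

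\subsection{Overview}

\paragraph{Algorithm.}
Following~\cite{CGKLL}, we pass to a coreset and guess, for each optimal cluster, the client nearest to its center (the \emph{leader}) and the distance between the two. This confines each optimal center to a known ball. Following~\cite{AL}, we solve an LP that spreads one center over each ball. Then, independently for each ball, we open the leader with probability $p$ and otherwise sample a center from the LP solution. We set up the guesses and the LP so that no bound on the aspect ratio and no copying or splitting of centers is needed.

\paragraph{Analysis.}
Suppose the LP sends a fraction $\mu_i$ of a client to ball $i$, at average price $s_i$. As observed in~\cite{AL}, that ball offers the client a center at expected distance at most $s_i$, $2s_i$ or $3s_i$, with probabilities $q\mu_i$, $p$ and $q(1-\mu_i)$ respectively. The task is to compare the best offer with $\sum_i\mu_is_i$. If there are $d$ balls with equal $\mu_i$ and equal $s_i$, the ratio is exactly $g(p,d)$. The difficulty lies in unequal prices.

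Anand and Lee fix an assignment rule and use an extreme-point argument to reduce to three distinct prices. They are left with a min-max problem in five parameters. They solve it by linearizing, proving convexity in two directions, proving monotonicity for $d\ge3$, and maximizing numerically for $d=1,2$.

We do not search for a worst case. Scale the smallest price to $1$, and let $t(u)$ be the LP mass at prices above $u$. The LP pays $1+\int_1^\infty t(u)\,du$. We bound the best offer by a similar integral and compare the two at each $u$ separately. At a fixed $u$ only two numbers matter: the mass $t=t(u)$ and the number $d$ of balls with price at most $u$. At $t=0$ the integrand is $2(g(p,d)-1)$. For $d\ge2$ its slope in $t$ is at most $3/2$, and the LP can pay for this because $\alpha(p)\ge3/2$. The case $d=1$ is a direct estimate.

\paragraph{Discussion.}
The cutoff $3/2$ on prices, the use of the AM--GM inequality, and the evaluation of the constant in Section~\ref{sec:constant} come from~\cite{AL}. Our integrand corresponds to their cost expression for a client with just two prices. Decomposing a client's distances by thresholds is a familiar device in facility location; see, for example, Li~\cite{Li}. The new steps are the pointwise bound~\eqref{eq:pointwise} and Lemma~\ref{lem:h}, which together replace the factor-revealing programs. They also prove the ratio $\alpha(p)$ for every $p\le1/4$, so the value of $p^*$ enters only at the very end.

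\section{Approximation algorithm}

This section proves the theorem, which we recall.

\algomain*

Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:setup} reduces its analysis to an inequality about independent random variables. Sections~\ref{sec:integral} and~\ref{sec:integrand} prove that inequality. Section~\ref{sec:constant} computes $\alpha^*$ and concludes. We may assume that $1/\eps$ is an integer, at least $2$.

\subsection{Algorithm}\label{sec:algo}

\begin{theorem}[Coresets~\cite{Chen,FL}]\label{thm:coreset}
A randomized polynomial-time algorithm outputs a set $P\subseteq V$ of size $m=(k\log n/\eps)^{O(1)}$ and weights $w_v>0$ for $v\in P$ such that, with probability at least $1-1/n$, every set $C\subseteq V$ of $k$ centers satisfies
\[
(1-\eps)\cost(C)\le\cost_w(C):=\sum_{v\in P}w_v\dist(v,C)\le(1+\eps)\cost(C).
\]
\end{theorem}

Compute such a coreset. A \emph{guess} consists of a scale $B\in\{w_v\dist(v,c):v\in P,\ c\in V\}$ and, for each $i\in[k]$, a leader $\ell_i\in P$ and a radius $R_i$ from the set
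\[
\mathcal R_B=\Big\{\,j\cdot\frac{\eps B}{m\,w_v}\ :\ v\in P,\ j=0,1,\dots,m/\eps\,\Big\}.
\]
There are $n\,(m/\eps)^{O(k)}$ guesses. Since $(\ln n)^j\le j!\,n$ for every $j$, this is at most $(k/\eps)^{O(k)}n^2$.

For each guess, let $C_i=\{c\in V:\dist(\ell_i,c)\le R_i\}$ and solve the following LP. Its indices range over $v\in P$, $i\in[k]$ and $c\in C_i$.
\[
\boxed{\quad
\begin{aligned}
\min\quad&\sum_v w_v\,LP(v),\quad\text{where}\quad LP(v)=\sum_{i,c}x_{v,i,c}\max\{\dist(v,c),R_i\},\\
\text{s.t.}\quad&\sum_c y_{i,c}=1\ \ \forall i,\qquad
\sum_{i,c}x_{v,i,c}=1\ \ \forall v,\qquad
0\le x_{v,i,c}\le y_{i,c}\ \ \forall v,i,c.
\end{aligned}\quad}
\]
It is feasible because $\ell_i\in C_i$. The maximum in the objective takes the place of a constraint in~\cite{AL} that forbids short connections.

\begin{lemma}\label{lem:guess}
Let $C^*=\{c_1^*,\dots,c_k^*\}$ be an optimal solution. For some guess, the LP value is at most $(1+\eps)\cost_w(C^*)$.
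\end{lemma}

\begin{proof}
Take $B=\max_{v\in P}w_v\dist(v,C^*)\le\cost_w(C^*)$, and partition $P$ into $P_1,\dots,P_k$ by nearest center in $C^*$. If $P_i$ is empty, choose $\ell_i$, $R_i$ and the distribution $(y_{i,c})_c$ arbitrarily. Otherwise let $\ell_i$ be a point of $P_i$ nearest to $c_i^*$, and let $R_i$ be the least element of $\mathcal R_B$ that is at least $\dist(\ell_i,c_i^*)$.

Every $v\in P_i$ has $\dist(\ell_i,c_i^*)\le\dist(v,c_i^*)\le B/w_v$, and $\mathcal R_B$ contains a progression from $0$ to $B/w_v$ with step $\eps B/(mw_v)$. So $R_i$ exists, $c_i^*\in C_i$, and $R_i\le\dist(v,c_i^*)+\eps B/(mw_v)$. Setting $y_{i,c_i^*}=x_{v,i,c_i^*}=1$ for all $v\in P_i$ gives a solution of value at most $\cost_w(C^*)+\eps B$.
\end{proof}

\paragraph{Rounding.}
Let $(x,y)$ be an optimal LP solution. Independently for each $i\in[k]$, put $c_i=\ell_i$ with probability $p$, and otherwise draw $c_i\in C_i$ from the distribution $(y_{i,c})_c$. Open $C=\{c_1,\dots,c_k\}$, adding arbitrary points if there are repetitions. The algorithm uses $p=p^*$ and returns the cheapest solution found over all guesses.

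\subsection{Analysis: Casting as an expected minimum}\label{sec:setup}

Fix a guess and a client $v\in P$. Let $\mu_i=\sum_cx_{v,i,c}$ and $I=\{i:\mu_i>0\}$. For $i\in I$ define the \emph{price}
\[
s_i=\frac1{\mu_i}\sum_cx_{v,i,c}\max\{\dist(v,c),R_i\}.
\]
Then $\sum_{i\in I}\mu_i=1$ and $\sum_{i\in I}\mu_is_i=LP(v)$. Let $(M_i)_{i\in I}$ be independent random variables with
\begin{equation}\label{eq:law}
\Pr[M_i=1]=q\mu_i,\qquad\Pr[M_i=2]=p,\qquad\Pr[M_i=3]=q(1-\mu_i).
\end{equation}

\begin{lemma}\label{lem:reduce}
$\E[\dist(v,C)]\le\E[\min_{i\in I}M_is_i]$.
\end{lemma}

\begin{proof}
We generate $M_i$ together with $c_i$. If the rounding takes the leader branch, put $M_i=2$. If it draws $c$ from the LP distribution, put $M_i=1$ with probability $x_{v,i,c}/y_{i,c}$, and $M_i=3$ otherwise. The pairs $(c_i,M_i)$ are independent, and \eqref{eq:law} holds.

Given $M_i=1$, the center $c_i$ equals $c$ with probability $x_{v,i,c}/\mu_i$, so its expected distance from $v$ is at most $s_i$. Every $c\in C_i$ satisfies $\dist(v,\ell_i)\le\dist(v,c)+R_i\le2\max\{\dist(v,c),R_i\}$, and averaging gives $\dist(v,\ell_i)\le2s_i$. Since $R_i\le s_i$, all of $C_i$ lies within $3s_i$ of $v$. Thus $\E[\dist(v,c_i)\mid M_i]\le M_is_i$ in all three cases. By independence,
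\[
\E\big[\dist(v,C)\mid(M_j)_{j\in I}\big]\le\min_{i\in I}\E[\dist(v,c_i)\mid M_i]\le\min_{i\in I}M_is_i.\qedhere
\]
\end{proof}

It remains to prove a statement that no longer involves the metric.

\begin{theorem}\label{thm:min}
Let $0\le p\le1/4$, let $(\mu_i)_{i\in I}$ be a finite probability vector, and let $s_i\ge0$. If the $M_i$ are independent and satisfy~\eqref{eq:law}, then
\[
\E\Big[\min_{i\in I}M_is_i\Big]\le\alpha(p)\sum_{i\in I}\mu_is_i.
\]
\end{theorem}

We write $\alpha=\alpha(p)$ in its proof, and we will use that
\begin{equation}\label{eq:half}
\alpha\ge g(p,2)=1+(1-q/2)^2+(q/2)^2\ge3/2.
\end{equation}

\subsection{Integrating over distances}\label{sec:integral}

For an integer $d\ge1$ and $t\in[0,1]$, define
\[
h_d(t)=b^d+(b^d+2z^d)\,e^{-qt},\qquad\text{where}\quad b=1-\frac{q(1-t)}d,\quad z=q-\frac{q(1-t)}d.
\]
The next lemma is proved in Section~\ref{sec:integrand}.

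\begin{lemma}\label{lem:h}
If $0\le p\le1/4$, then $h_d(t)\le2(\alpha-1)+\frac32t$ for all $d\ge1$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $Z=\min_iM_is_i$ and $L=\sum_i\mu_is_i$. If some $s_i=0$ then $Z=0$. Otherwise scale so that $\min_is_i=1$, which gives $Z\le3$. For $u\ge1$ let
\[
A_u=\{i:s_i\le u\}\ne\emptyset,\qquad t(u)=\sum_{i\notin A_u}\mu_i,\qquad\text{so that}\qquad L=1+\int_1^\infty t(u)\,du.
\]
Consider three events:
\begin{itemize}
\item $E_u$: no $i\in A_u$ has $M_i=1$;
\item $N$: no $i\in I$ has $M_i=1$;
\item $F_u$: $N$ holds and every $i\in A_u$ has $M_i=3$.
\end{itemize}
We claim that every outcome satisfies
\begin{equation}\label{eq:pointwise}
Z\le1+\int_1^{3/2}\big(\one_{E_u}+\one_N+2\cdot\one_{F_u}\big)\,du+\sum_{i:\,M_i=1}\big(s_i-\tfrac32\big)_+,
\end{equation}
where $a_+=\max\{a,0\}$. If $N$ fails, let $s$ be the least $s_i$ with $M_i=1$. Then $E_u$ holds exactly for $u<s$, so the right side is at least $\min\{s,\frac32\}+(s-\frac32)_+=s\ge Z$. If $N$ holds, let $s$ be the least $s_i$ with $M_i=2$, or $\infty$ if there is none. Then $E_u$ holds for all $u$, and $F_u$ holds exactly for $u<s$. So the right side equals $2+2(\min\{s,\frac32\}-1)=\min\{2s,3\}\ge Z$. This proves~\eqref{eq:pointwise}.

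Now fix $u$, and put $d=|A_u|$ and $t=t(u)$. The $\mu_i$ with $i\in A_u$ have mean $(1-t)/d$. By the AM--GM inequality and $1-a\le e^{-a}$,
\[
\prod_{i\in A_u}(1-q\mu_i)\le b^d,\qquad
\prod_{i\in A_u}q(1-\mu_i)\le z^d,\qquad
\prod_{i\notin A_u}(1-q\mu_i)\le e^{-qt}.
\]
Hence $\Pr[E_u]\le b^d$, $\Pr[N]\le b^de^{-qt}$ and $\Pr[F_u]\le z^de^{-qt}$. The integrand in~\eqref{eq:pointwise} therefore has expectation at most $h_d(t)$. The final sum in~\eqref{eq:pointwise} has expectation $q\sum_i\mu_i(s_i-\frac32)_+=q\int_{3/2}^\infty t(u)\,du$. By Lemma~\ref{lem:h} and~\eqref{eq:half},
\[
\E[Z]\le1+\int_1^{3/2}\Big(2(\alpha-1)+\tfrac32t(u)\Big)\,du+\int_{3/2}^\infty t(u)\,du
\le\alpha+\tfrac32(L-1)\le\alpha L.\qedhere
\]
\end{proof}

\subsection{Bounding the integrand}\label{sec:integrand}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
Suppose $d\ge2$. Both $b$ and $z$ lie in $[0,1]$ and have derivative $q/d$ in $t$. Therefore
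\begin{align*}
h_d'(t)&=q\Big[b^{d-1}+e^{-qt}\big(b^{d-1}(1-b)+2z^{d-1}(1-z)\big)\Big]\\
&\le b(2-b)+2z(1-z)\le1+\tfrac12.
\end{align*}
Since $h_d(0)=2(g(p,d)-1)\le2(\alpha-1)$, the bound follows.

Suppose $d=1$, so that $z=qt$ and $b=p+z$. We have $3ze^{-z}\le z+\frac12$, because $e^z\ge1+z+z^2/2$ gives
\[
(z+\tfrac12)e^z-3z\ge\tfrac12-\tfrac32z+\tfrac54z^2=\tfrac14\big((1-z)^2+(1-2z)^2\big)\ge0.
\]
Using $p\le1/4$, we get
\[
h_1(t)=p+z+(p+3z)e^{-z}\le2p+2z+\tfrac12=2p(1-t)+2t+\tfrac12\le1+\tfrac32t.
\]
Finally, $1\le2(\alpha-1)$ by~\eqref{eq:half}.
\end{proof}

\subsection{The constant and the final bound}\label{sec:constant}

\begin{lemma}\label{lem:constant}
$\min_p\alpha(p)=\alpha(p^*)=g(p^*,3)=(121-32\sqrt2)/49$.
\end{lemma}

\begin{proof}
The function $g(p,3)=1+(1-q/3)^3+(2q/3)^3$ is convex in $q\in[0,1]$. Its derivative vanishes when $1-q/3=2\sqrt2\,q/3$, that is, at $q=3/(1+2\sqrt2)=1-p^*$. Its value there is $1+8q^2/9=(121-32\sqrt2)/49>1.545$. So $\alpha(p)\ge g(p,3)\ge g(p^*,3)$ for all $p$.

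It remains to check that $d=3$ maximizes $g(p^*,d)$. Here $0.7836<q<0.7837$. For $d=1,2,4,5$, substitution gives values below $1.217$, $1.524$, $1.538$ and $1.524$ respectively. For $d\ge6$ we have $g(p^*,d)\le1+e^{-q}+q^6/e<1.543$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the coreset construction succeeds, and consider the guess from Lemma~\ref{lem:guess}. Since $p^*<1/4$, Lemma~\ref{lem:reduce}, Theorem~\ref{thm:min} and Lemma~\ref{lem:constant} give $\E[\dist(v,C)]\le\alpha^*LP(v)$ for every $v\in P$. Hence
\[
\E[\cost_w(C)]\le\alpha^*(1+\eps)\cost_w(C^*).
\]
The method of conditional expectations finds a set $C$ meeting this bound in polynomial time. Indeed, for independent $c_i$ with known distributions,
\[
\E\Big[\min_i\dist(v,c_i)\Big]=\int_0^\infty\prod_i\Pr[\dist(v,c_i)>r]\,dr
\]
is a sum of at most $n$ terms, which we can evaluate exactly in $\mathbb Q(\sqrt2)$. So we can fix $c_1,\dots,c_k$ one at a time without increasing the expectation. By Theorem~\ref{thm:coreset}, the resulting set satisfies
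\[
\cost(C)\le\alpha^*\,\frac{(1+\eps)^2}{1-\eps}\,\cost(C^*).
\]
Each guess takes polynomial time, so the total time is $(k/\eps)^{O(k)}n^{O(1)}$. Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
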